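\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Af}{\mathbb{A}_{\mathrm{fin}}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SD}{\mathrm{SD}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
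\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Petersson norms in weight one and Stark's conjecture]{Petersson norms of weight one Hilbert modular forms and Stark's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Horawa's theorem that Stark's conjecture for the adjoint of a parallel weight one Hilbert newform is equivalent to a formula for its Petersson norm, and hence to the rationality of the motivic action in top degree. The proof compares the functional equation of one Rankin--Selberg integral with that of an Artin $L$-function. It requires no computation at the ramified primes, and it leaves no ambiguity of $\sqrt 2$.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke eigensystem of a weight one cusp form occurs in several degrees of coherent cohomology. Building on work of Prasanna--Venkatesh \cite{PV} and Harris--Venkatesh \cite{HV}, Horawa \cite{Hor} conjectured that on a Hilbert modular variety these occurrences are related by a rational action of the dual of a group of Stark units. His main theorem identifies the top degree case of this conjecture with a case of Stark's conjecture. The purpose of this note is to simplify its proof.

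Let $F$ be a totally real field of degree $d$ and discriminant $D$. Let $f$ be a normalized cuspidal Hilbert newform of parallel weight one, with arbitrary level and character and with coefficient field $E_f$. Let $\varrho_f$ be its Artin representation, realized over a number field $E\subseteq \C$. We write $R_f$ for the Stark regulator matrix of $\Ad^0\varrho_f$, and $N=\prod_p N_p$ for the absolute norm of the Artin conductor of $\Ad^0\varrho_f$, factored into prime powers. The notation $x\sim_{E^\times}y$ means $x/y\in E^\times$. The Petersson norm $\langle f,f\rangle$ is normalized to agree with Serre duality; see Definition~\ref{def:Pet} and Remark~\ref{rmk:norm}.

\begin{theorem}[Theorem~\ref{thm:main}, Corollary~\ref{cor:Stark}]\label{thmA}
Stark's conjecture~\ref{conj:Stark} for $\Ad^0\varrho_f$ holds if and only if
$$\langle f,f\rangle\sim_{E^\times} N_2^{1/2}\det R_f.$$
This relation holds unconditionally if $E_f=\Q$. The factor $N_2^{1/2}$ always lies in $E_f$, so it may be omitted.
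\end{theorem}

The first two assertions are \cite[Theorem 5.1]{Hor}. We also recover the two consequences stated as \cite[Theorems 1.2 and 1.4]{Hor}, without the hypothesis made there that $f$ is not supercuspidal at $2$. They concern the action $\star$ of dual Stark units $u_1^\vee,\dots,u_d^\vee$ on the $f$-isotypic cohomology of the Hodge bundle, which is recalled in Section~\ref{sec:coh}.

\begin{theorem}[Theorem~\ref{thm:coh}, Corollary~\ref{cor:coh}]\label{thmB}
Each of the following statements is equivalent to Stark's conjecture~\ref{conj:Stark}.
\begin{enumerate}
\item For any $d$: the class $(u_1^\vee\wedge\dots\wedge u_d^\vee)\star f$ is $E$-rational.
\item For $d=2$: the determinant $(u_1^\vee\star f)\wedge(u_2^\vee\star f)$ is $E$-rational.
\end{enumerate}
They hold unconditionally if $E_f=\Q$, or if $F=\Q$ and $f$ has CM.
\end{theorem}

{\bf The method.} The proof in \cite{Hor} has two ingredients. One is the formula of Hida--Tilouine \cite[Theorem 7.1]{HT} for $\langle f,f\rangle$ in terms of the adjoint $L$-value at $s=1$, including its bad Euler factors. The other is a proof that the adjoint conductor is a square away from $2$. This goes case by case, using Jacquet's local formulas, the classification of supercuspidal representations, the local Langlands correspondence, and a calculation in ramified quadratic extensions.

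We use neither ingredient. Unfolding $|f|^2$ against the Eisenstein series of level one gives the Artin $L$-function of $\varrho_f\otimes\varrho_f^\vee$, times finitely many unknown factors. We show only that these are rational functions of $p^{-s}$ with coefficients in $E_f$. The integral and the Artin $L$-function both have functional equations, so the unknown factor at $p$ has one too. Its constant is $\pm N_p^{-1/2}$, which must therefore lie in $E_f$. Setting $s=0$, where the Eisenstein series equals $1$, then gives the theorem. All primes are treated alike, and $f$ is compared with $\varrho_f$ only at unramified primes.

{\bf Earlier work.} Stark \cite[Section 6]{StarkII} already related the Petersson norm of a weight one form to the adjoint $L$-value. The closest later work is that of Zhang \cite{ZhangII,ZhangIII}. For $F=\Q$, part (2) of our Theorem~\ref{thm:main} is contained in \cite[Proposition 5]{ZhangIII}, where the constant is expressed by Euler factors at $s=0$. That paper also studies the normalized local integrals $P_v$ used below, at $s=0$ as well as $s=1$, within Jacquet's local theory for $\GL_2\times\GL_2$ \cite{Jacquet}. We do not need that theory.

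Controlling bad Euler factors by dividing one functional equation by another is a classical device; see Deligne--Serre \cite[Th\'eor\`eme 4.6]{DS}. The action of $\Aut(\C)$ on Whittaker functions goes back to Harder; see \cite[Section 3]{RS}. Serre's theorem on conductors of orthogonal representations \cite{Serre} shows that $N$ is in fact a square, which gives another way to remove the factor $\sqrt2$. We do not use it. The passage from Petersson norms to cohomology through Serre duality follows Harris \cite{HarrisPeriods} and Horawa.

The remaining sections are as follows:
\begin{itemize}
\item Section~\ref{sec:setup} fixes notation and states the standard results that we use.
\item Section~\ref{sec:Pet} proves Theorem~\ref{thmA}.
\item Section~\ref{sec:coh} deduces Theorem~\ref{thmB}.
\end{itemize}

\section{Hilbert modular forms and Stark's conjecture}\label{sec:setup}

This section contains only definitions and background.

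\subsection{Forms of parallel weight one}

Let $\A=\R^d\times\Af$ be the adeles of $F$. Let $\psi=\prod_v\psi_v$ be the character of $F\backslash\A$ equal to $e^{2\pi i\sum x_j}$ on $\R^d$, and let $\delta=(\delta_v)$ be a finite idele generating the different. At a finite place $v$, write $\varpi_v$ for a uniformizer and $q_v$ for the size of the residue field. Put
$$G=\GL_2,\qquad K_v=G(\O_v),\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$

We view a cusp form of parallel weight one as a function $f(z,h)$ on $(\C\setminus\R)^d\times G(\Af)$, holomorphic in $z=x+iy$, such that
$$f(\gamma z,\gamma h)=\prod_{j=1}^d(c_jz_j+c'_j)\cdot f(z,h)\qquad\text{for }\gamma=\begin{pmatrix}*&*\\c&c'\end{pmatrix}\in G(F).$$
The group $G(\Af)$ acts by right translation. Level $\mathfrak N$ means invariance under the group $K_1(\mathfrak N)\subseteq\prod K_v$ of matrices with bottom row congruent to $(0,1)$ modulo $\mathfrak N$. The Fourier expansion is
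\begin{equation}\label{eqn:Fourier}
f(z,h)=\sum_{\alpha\in F^\times,\ \alpha y\gg0}W(a(\alpha)h)\,e^{2\pi i\sum_j\alpha_jz_j},
\end{equation}
and the Fourier coefficients of $f$ are the numbers $W(a(t))$ for $t\in\Af^\times$.

From now on $f$ is a newform of level $\mathfrak N$ with $W(a(\delta^{-1}))=1$. It generates an irreducible representation $\Pi=\bigotimes_v\Pi_v$ of $G(\Af)$. The twist $\Pi\otimes|\det|^{1/2}$ is unitary, and its central character $\chi$ has finite order. We use the following facts.

\begin{enumerate}
\item[(F1)] The canonical models of Hilbert modular varieties give the space of cusp forms a $G(\Af)$-stable $\Q$-structure. We normalize it so that a form of level $\mathfrak N$ is rational over a field exactly when its Fourier coefficients lie in that field. In particular, $\Pi$ is defined over $E_f$. See \cite{Shimura} and \cite[Section 1]{HarrisPeriods}.

\item[(F2)] Each $\Pi_v$ has a unique $\psi_v$-Whittaker model. It contains a unique newvector $W_v$ with $W_v(a(\delta_v^{-1}))=1$, and $W=\prod_vW_v$. As $W'$ ranges over this model, the functions $y\mapsto W'(a(y))$ on $F_v^\times$ vanish for large $|y|$, and those of compact support form a subspace of finite codimension. See \cite[Sections 2 and 11]{JL} and \cite{Casselman}.

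\item[(F3)] There is an irreducible, totally odd Artin representation $\varrho_f$ such that
$$\sum_{m\in\Z}W_v(a(\varpi_v^m))T^m=\det(1-T\varrho_f(\Frob_v))^{-1}$$
for almost all $v$ \cite{DS,RT,Wiles}. Its traces generate $E_f$, so $E_f\subseteq\Q^{\mathrm{ab}}$.
\end{enumerate}

The function
$$\Phi(z,h)=|y_1\cdots y_d|\,|\det h|\,|f(z,h)|^2$$
is invariant under $G(F)$ and the center. We regard it both as a function on the Hilbert modular variety $Y=G(F)\backslash(\C\setminus\R)^d\times G(\Af)/K_1(\mathfrak N)$ and as a function on $G(F)\A^\times\backslash G(\A)$.

\begin{definition}\label{def:Pet}
The {\em Petersson norm} of $f$ is
$$\langle f,f\rangle=\sqrt D\int_Y\Phi\,\prod_{j=1}^d\frac{dx_j\,dy_j}{y_j^2}.$$
\end{definition}

\subsection{Stark's conjecture}

Write $V=\Ad^0\varrho_f$. This representation is self-dual and has no invariants, and each complex conjugation acts on it with eigenvalues $1,-1,-1$. By the theory of Artin $L$-functions \cite[Chapters 0 and I]{Tate}, the numbers
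$$L(1,V)\qquad\text{and}\qquad L^*(0,V)=\lim_{s\to0}s^{-d}L(s,V)$$
are finite and non-zero. The functional equation for $\mathbf 1\oplus V$ reads
\begin{equation}\label{eqn:Artin}
\Lambda(1-s)=\pm\Lambda(s),\qquad \Lambda(s)=(D^4N)^{s/2}\left((2\pi)^{-s}\Gamma(s)\right)^{2d}\zeta_F(s)L(s,V).
\end{equation}

Suppose that $\varrho_f$ factors through the finite group $\Gal(L/F)$. The space of {\em Stark units}
$$U_f=\Hom_{E[\Gal(L/F)]}(V,\O_L^\times\otimes E)$$
has dimension $d$. Choose a basis $u_1,\dots,u_d$. For the $k$th real place of $F$, choose an embedding $\tau_k\colon L\to\C$ above it and a non-zero $m_k\in V$ fixed by the associated complex conjugation. The {\em Stark regulator matrix} is
$$R_f=\big(\log|\tau_k(u_j(m_k))|\big)_{1\le j,k\le d},$$
where the logarithm is extended $E$-linearly. Its determinant is non-zero and is independent of the choices up to $E^\times$.

\begin{conjecture}[Stark]\label{conj:Stark}
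$L^*(0,V)\sim_{E^\times}\det R_f$.
\end{conjecture}

The formula at $s=1$ in \cite[Conjecture 2.9]{Hor} is obtained from this one by the functional equation, and its constant $\theta$ is $L^*(0,V)/\det R_f$. As in \cite[Proposition 2.17]{Hor}, we read the conjecture up to $E^\times$.

\begin{theorem}[{\cite[Theorem 1]{StarkII}, \cite[II.7.4]{Tate}, \cite{StarkIV}}]\label{thm:known}
Stark's conjecture holds for representations with rational character, and for representations induced from characters of imaginary quadratic fields.
\end{theorem}

The conjecture is compatible with direct sums. Hence Conjecture~\ref{conj:Stark} holds if $E_f=\Q$, or if $F=\Q$ and $f$ has CM.

\section{The Petersson norm}\label{sec:Pet}

In this section we prove the following unconditional result.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item For every prime $p$, we have $N_p^{1/2}\in E_f$.
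\item We have $\langle f,f\rangle\sim_{E_f^\times}L^*(0,V)$.
\end{enumerate}
\end{theorem}

Since $E_f\subseteq E$, this and Theorem~\ref{thm:known} give Theorem~\ref{thmA} at once.

\begin{corollary}\label{cor:Stark}
Conjecture~\ref{conj:Stark} is equivalent to $\langle f,f\rangle\sim_{E^\times}\det R_f$, and also to $\langle f,f\rangle\sim_{E^\times}N_2^{1/2}\det R_f$. Both relations hold if $E_f=\Q$.
\end{corollary}

To prove Theorem~\ref{thm:main}, we first show that certain local series are defined over $E_f$. We then express their product as an integral, and finally compare functional equations.

\subsection{The local series}

For a finite place $v$, give $K_v$ volume one and set
$$B_v(T)=\sum_{m\in\Z}b_v(m)T^m,\qquad b_v(m)=\int_{K_v}\left|W_v(a(\varpi_v^m\delta_v^{-1})k)\right|^2dk.$$
Each integral is a finite average. We have $b_v(m)\ge0$ and $b_v(0)>0$.

\begin{lemma}\label{lemma:local}
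The series $B_v(T)$ is a rational function with coefficients in $E_f$.
\end{lemma}

\begin{proof}
Fix $k\in K_v$. By the last assertion of (F2), the sequence $W_v(a(\varpi_v^m\delta_v^{-1})k)$ vanishes for $m\ll0$, and some non-trivial linear combination of its shifts vanishes for $m\gg0$. Thus it eventually satisfies a linear recurrence. Such sequences are closed under complex conjugation, products and sums, so $B_v\in\C(T)$.

Let $p$ be the prime below $v$ and let $\sigma\in\Aut(\C/E_f)$. Then $\sigma$ acts on $p$-power roots of unity through some $e\in\Z_p^\times$, so $\sigma(\psi_v(x))=\psi_v(ex)$. As $W'$ ranges over the Whittaker model of $\Pi_v$, the functions $g\mapsto\sigma(W'(a(e)^{-1}g))$ form a $\psi_v$-Whittaker model of the $\sigma$-conjugate of $\Pi_v$. By (F1), this conjugate is isomorphic to $\Pi_v$. The function obtained from $W_v$ is a newvector, and its value at $a(\delta_v^{-1})$ is $1$ because $a(e)\in K_1(\mathfrak N)$. By (F2) it equals $W_v$, that is,
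$$\sigma(W_v(g))=W_v(a(e)g).$$
If $\sigma$ fixes $\Q^{\mathrm{ab}}$, then $e=1$. Hence the values of $W_v$ lie in $\Q^{\mathrm{ab}}$, where every automorphism commutes with complex conjugation. For all $\sigma\in\Aut(\C/E_f)$ we therefore have $\sigma(|W_v(g)|^2)=|W_v(a(e)g)|^2$. The substitution $k\mapsto a(e)^{-1}k$ now shows that $\sigma$ fixes every $b_v(m)$. Thus $B_v\in E_f(T)$.
\end{proof}

Let $I_v$ be the inertia group at $v$, and define
$$P_v(T)=\frac{\det(1-T\Frob_v\mid V^{I_v})}{1+T}\,B_v(T)\in E_f(T)^\times.$$
For almost all $v$, the function $W_v$ is $K_v$-invariant, $\delta_v$ is a unit, and (F3) applies. If the roots of unity $\alpha,\beta$ are the eigenvalues of $\varrho_f(\Frob_v)$, then
$$B_v(T)=\sum_{m\ge0}\Big|\sum_{r=0}^m\alpha^r\beta^{m-r}\Big|^2T^m=\frac{1+T}{(1-T)(1-\alpha\beta^{-1}T)(1-\alpha^{-1}\beta T)},$$
so $P_v=1$. We group the factors by residue characteristic and obtain a finite product
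$$P(s)=\prod_vP_v(q_v^{-s})=\prod_pP_p(p^{-s}),\qquad P_p\in E_f(T)^\times.$$

\subsection{The global integral}

Write elements of $\A^\times\backslash G(\A)$ as $g=n(x)a(y)k$, with $k\in K=\mathrm{SO}(2)^d\times\prod K_v$, and put $H(g)=|y|$. We use the Haar measure $dg=|y|^{-1}dx\,d^\times y\,dk$. Here $K$, $\O_v$ and $\O_v^\times$ have volume one, and at real places $dx$ is Lebesgue measure and $d^\times y=dy/|y|$. Thus $F\backslash\A$ has volume $\sqrt D$.

Let $B\subseteq G$ be the upper triangular subgroup, and set
$$\E(g,s)=\sum_{\gamma\in B(F)\backslash G(F)}H(\gamma g)^s,\qquad \xi(s)=D^{s/2}\left(\pi^{-s/2}\Gamma(s/2)\right)^d\zeta_F(s).$$
We recall the standard properties of this Eisenstein series \cite[Section 3.7]{Bump}. It converges for $\operatorname{Re}s>1$. The product $\xi(2s)\E(g,s)$ continues meromorphically, with moderate growth in $g$, and is invariant under $s\mapsto1-s$. It differs from its constant term $\xi(2s)H(g)^s+\xi(2s-1)H(g)^{1-s}$ by an entire function of $s$. The only poles of $\xi$ are simple ones at $0$ and $1$, so $\E(g,0)=1$ and $\E(g,s)$ has a simple pole at $s=1$.

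Since $\Phi$ is rapidly decreasing, the integral
$$I(s)=\int_{G(F)\A^\times\backslash G(\A)}\Phi(g)\E(g,s)\,dg$$
has at most a simple pole at $s=1$, and $\xi(2s)I(s)$ is invariant under $s\mapsto 1-s$. Moreover, $I(0)=\int\Phi\,dg$ differs from the integral over $Y$ in Definition~\ref{def:Pet} only by finite covering degrees. Hence
\begin{equation}\label{eqn:I0}
\langle f,f\rangle\sim_{\Q^\times}\sqrt D\,I(0).
\end{equation}

\begin{proposition}\label{prop:unfold}
We have
\begin{equation}\label{eqn:unfold}
I(s)=D^{s+1/2}\left((4\pi)^{-s}\Gamma(s)\right)^d\,\frac{\zeta_F(s)}{\zeta_F(2s)}\,L(s,V)\,P(s).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to treat real $s>1$, where all integrands are non-negative. Unfold the Eisenstein series and apply Parseval's identity on $F\backslash\A$ to \eqref{eqn:Fourier}. The sum over $\alpha\in F^\times$ combines with the integral over $F^\times\backslash\A^\times$, and we get
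\begin{align*}
I(s)&=\int_K\int_{F^\times\backslash\A^\times}\int_{F\backslash\A}\Phi(n(x)a(y)k)\,|y|^{s-1}\,dx\,d^\times y\,dk\\
&=\sqrt D\left(\int_0^\infty e^{-4\pi y}y^s\,\frac{dy}y\right)^d\prod_{v}\int_{K_v}\int_{F_v^\times}|W_v(a(y)k)|^2\,|y|^s\,d^\times y\,dk\\
&=\sqrt D\left((4\pi)^{-s}\Gamma(s)\right)^d\prod_v|\delta_v|^{-s}B_v(q_v^{-s}).
\end{align*}
Now use $\prod_v|\delta_v|^{-1}=D$, the identity $\prod_v(1+q_v^{-s})=\zeta_F(s)/\zeta_F(2s)$, and the definition of $P_v$.
\end{proof}

\subsection{Comparison of functional equations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Multiplying \eqref{eqn:unfold} by $\xi(2s)$ gives
$$\xi(2s)I(s)=\sqrt D\,N^{-s/2}P(s)\Lambda(s).$$
The left side is invariant under $s\mapsto1-s$, so \eqref{eqn:Artin} shows that $N^{-s}P(s)/P(1-s)$ is constant. Write $N_p=p^{n_p}$. Then this constant is the finite product $\prod_pQ_p(p^{-s})$, where
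$$Q_p(T)=\frac{T^{n_p}P_p(T)}{P_p(1/(pT))}\in E_f(T)^\times.$$
The functions $p^{-s}$ for distinct primes are algebraically independent, because the functions $n^{-s}$ for $n\geq 1$ are linearly independent. Hence each $Q_p$ is itself a constant $c_p\in E_f^\times$. From the definition of $Q_p$,
$$c_p^2=Q_p(T)\,Q_p(1/(pT))=p^{-n_p}.$$
Therefore $N_p^{1/2}=\pm c_p^{-1}\in E_f$.

(2) Let $s$ decrease to $1$ in \eqref{eqn:unfold}. The function $I(s)$ has at most a simple pole there, and $\zeta_F(s)L(s,V)$ has a simple pole, so $P(s)$ stays bounded. Each factor $P_v(q_v^{-s})$ stays away from zero: the series $B_v$ converges at $q_v^{-s}$ to a value at least $b_v(0)>0$, and the roots of $\det(1-T\Frob_v\mid V^{I_v})$ lie on the unit circle. Hence each factor stays bounded, and no $P_p$ has a pole at $T=1/p$. Since
$$P_p(T)=c_pT^{-n_p}P_p(1/(pT)),$$
no $P_p$ has a pole at $T=1$. Consequently $P(0)=\prod_pP_p(1)\in E_f$.

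Now let $s\to0$ in \eqref{eqn:unfold}. As $\zeta_F$ vanishes to order $d-1$ at $0$, we obtain
\begin{equation}\label{eqn:final}
I(0)=2^{1-d}\sqrt D\,P(0)\,L^*(0,V).
\end{equation}
The left side is positive, so $P(0)\ne0$. The result follows from \eqref{eqn:I0}.
\end{proof}

\begin{example}\label{ex:23}
Let $F=\Q$ and $f=\eta(z)\eta(23z)$, so that $N=23^2$. The expansions at the two cusps of $\Gamma_0(23)$ give $B_{23}(T)=\frac{1+T^{-1}}{24(1-T)}$. Hence $P_{23}(T)=1/(24T)$ and $c_{23}=1/23$. Since $\Gamma_0(23)$ has index $24$, equation~\eqref{eqn:final} becomes
$$\int_{\Gamma_0(23)\backslash\mathcal H}|f|^2\,\frac{dx\,dy}{y}=L'(0,V)=3\log\epsilon,$$
where $\mathcal H$ is the upper half plane and $\epsilon$ is the real root of $x^3-x-1$. This is the value found by Stark \cite[p.~91]{StarkII}.
\end{example}

\begin{remark}\label{rmk:norm}
Definition~\ref{def:Pet} makes $\langle f,f\rangle$ a value of the rational Serre duality pairing, as it is taken to be in \cite[Section 5.1]{Hor}; see \eqref{eqn:SD} below. The measure in \cite{Hor} is written $\prod_j y_j^{-2}dz_j\wedge d\overline{z_j}$. Read literally, it differs from ours by a rational multiple of $i^d\sqrt D$. This makes no difference when $E$ contains that number, but otherwise the factor is needed for Theorem~\ref{thmA} to hold. For instance, take the base change of Example~\ref{ex:23} to $\Q(\sqrt5)$, with $E=\Q$. By Corollary~\ref{cor:Stark}, the integral without the factor $\sqrt D$ lies in $\Q^\times\sqrt5\det R_f$. In the approach through $s=1$, this factor arises because the representation induced from $V$ to $\Q$ has conductor $D^3N$.
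\end{remark}

\section{The motivic action on coherent cohomology}\label{sec:coh}

We now recall Horawa's archimedean action and deduce Theorem~\ref{thmB} from Corollary~\ref{cor:Stark}.

\subsection{Partial complex conjugation and Serre duality}

Let $X$ be a toroidal compactification of $Y$ over $\Q$, and let $\omega$ be the Hodge bundle. At small level, one passes to a neat normal subgroup and takes invariants. As in \cite{Hor}, $H^q(X,\omega)$ denotes the image of the cohomology of the subcanonical extension in that of the canonical extension, and $H^q(X,\omega)_f\subseteq H^q(X,\omega)\otimes E$ is the $f$-isotypic part. The group $G(\Af)$ acts $\Q$-rationally on the direct limit over all levels, both for $\omega$ and for the structure sheaf.

For $J\subseteq\Sigma=\{1,\dots,d\}$, let $z^J$ be obtained from $z$ by conjugating the coordinates in $J$. Every cusp form $\phi$ of parallel weight one gives a Dolbeault class
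$$\omega_\phi^J=\Big[\phi(z^J,h)\bigwedge_{j\in J}\overline\partial\log|y_j|\Big],\qquad \overline\partial\log|y_j|=\frac{i\,d\overline{z_j}}{2y_j},$$
and the map $\phi\mapsto\omega_\phi^J$ is $G(\Af)$-equivariant. The classes $\omega_f^J$ with $|J|=q$ form a basis of $H^q(X,\omega)_f\otimes_E\C$ \cite{HarrisPeriods,Su}. These are the classes of \cite[Section 4.1]{Hor}, with $dz_j\wedge d\overline{z_j}$ there read as the real area element.

\begin{definition}[Horawa]
Let $u_1^\vee,\dots,u_d^\vee$ be the dual basis of $U_f^\vee$. Identify $H^*(X,\omega)_f\otimes_E\C$ with $\bigwedge^*\C^d$ by $\omega_f^J\mapsto\bigwedge_{j\in J}e_j$. Then $u_j^\vee$ acts by exterior multiplication by $\sum_k(R_f^{-1})_{kj}e_k$. We denote the resulting action of $\bigwedge^*U_f^\vee$ by $\star$.
\end{definition}

Serre duality gives a $\Q$-rational pairing between $H^q(X,\omega)$ and $H^{d-q}(X,\omega)$, which is computed on cuspidal Dolbeault classes by integration \cite{HarrisDelbar}. After scaling it by a rational number, it is
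$$\langle\alpha,\beta\rangle_{\SD}=\sqrt D\int_Y|\det h|\,dz_1\wedge\dots\wedge dz_d\wedge\alpha\wedge\beta,$$
where points of $Y$ are represented with all $y_j>0$. To see the constant, note that the trace map is $\pm(2\pi i)^{-d}\int_Y$. At a cusp at infinity, the Kodaira--Spencer isomorphism \cite[Chapter I]{Katz} sends the square of the canonical generator of $\omega$ to a rational multiple of
$$\bigwedge_{k=1}^d d\log q^{\nu_k}=(2\pi i)^d\det(\nu_{k,j})\,dz_1\wedge\dots\wedge dz_d.$$
Here $\nu_1,\dots,\nu_d$ is a $\Q$-basis of $F$, so $\det(\nu_{k,j})\in\Q^\times\sqrt D$.

Let $f^*(z,h)=\overline{f(\overline z,h)}$ be the newform with conjugate Fourier coefficients; it is also $E_f$-rational. If $J'=\Sigma\setminus J$, then $f^*(z^{J'},h)=\overline{f(z^J,h)}$. Moreover, $dz_j\wedge\overline\partial\log|y_j|=dx_j\wedge dy_j/y_j$, and $z\mapsto z^J$ is a measure-preserving involution of $Y$. For $|J|+|J'|=d$ we thus have, up to a sign depending only on $d$,
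\begin{equation}\label{eqn:SD}
\langle\omega_f^J,\omega_{f^*}^{J'}\rangle_{\SD}=\begin{cases}\sgn(J,J')\,\langle f,f\rangle&\text{if }J'=\Sigma\setminus J,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\sgn(J,J')$ is the sign of the shuffle.

\subsection{Rationality of the action}

\begin{theorem}\label{thm:coh}
Conjecture~\ref{conj:Stark} is equivalent to each of the following statements.
\begin{enumerate}
\item The class $(u_1^\vee\wedge\dots\wedge u_d^\vee)\star f=\omega_f^\Sigma/\det R_f$ lies in $H^d(X,\omega)_f$.
\item For $d=2$: the element $(u_1^\vee\star f)\wedge(u_2^\vee\star f)=(\omega_f^{1}\wedge\omega_f^{2})/\det R_f$ lies in $\bigwedge^2H^1(X,\omega)_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both spaces are lines over $E$. By Corollary~\ref{cor:Stark}, it suffices to find $E$-rational linear forms on them which take the value $\pm\langle f,f\rangle$ on $\omega_f^\Sigma$ and on $\omega_f^1\wedge\omega_f^2$, respectively. For (1), the form $\langle-,f^*\rangle_{\SD}$ has this property by \eqref{eqn:SD}.

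For (2), we pass from $f$ to $f^*$ by a twist. The transformation law of $f$ gives $\chi(\alpha)=\sgn N_{F/\Q}(\alpha)$ for $\alpha\in F^\times$. Hence
$$(z,h)\mapsto\sgn(y_1\cdots y_d)\,\chi(\det h)^{-1}$$
is a locally constant function on the tower of Hilbert modular varieties. Since $G(\Af)$ permutes the connected components transitively, this function spans the eigenspace for the $E$-valued character $\chi^{-1}\circ\det$. Some non-zero multiple $t$ of it is therefore $E$-rational.

The form $f^*$ generates $\overline\Pi\cong\Pi\otimes\chi^{-1}$, so $f^*\in t\,\Pi$ by multiplicity one \cite[Section 11]{JL}. As $t$, $f$ and $f^*$ are $E$-rational, we can write $f^*=t\cdot Af$ with $A$ in the group algebra $E[G(\Af)]$. The operator $tA$ is $E$-rational on cohomology in every degree. Since $t(z^J,h)=(-1)^{|J|}t(z,h)$, it satisfies
$$tA\,\omega_f^J=(-1)^{|J|}\omega_{f^*}^J.$$
By \eqref{eqn:SD}, the $E$-rational bilinear form $(\alpha,\beta)\mapsto\langle\alpha,tA\beta\rangle_{\SD}$ on $H^1(X,\omega)_f$ has matrix
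$$\pm\langle f,f\rangle\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
in the complex basis $\omega_f^1,\omega_f^2$. It is alternating, and so it gives the required linear form on $\bigwedge^2H^1(X,\omega)_f$.
\end{proof}

\begin{corollary}\label{cor:coh}
The statements of Theorem~\ref{thm:coh} hold if $E_f=\Q$, or if $F=\Q$ and $f$ has CM. When $F=\Q$, the whole action $\star$ preserves $H^*(X,\omega)_f$ if and only if Conjecture~\ref{conj:Stark} holds.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:known}. When $F=\Q$, the action is determined by $u_1^\vee\star f=\omega_f^\Sigma/\log|\tau_1(u_1(m_1))|$, so the second assertion is Theorem~\ref{thm:coh}~(1).
\end{proof}

\end{document}
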